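# The Parameterized Hardness of Minimum Routing Cost Spanning Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Minimum Routing Cost Spanning Tree (MRCT), also known as the MAD tree problem, we seek a spanning tree of an unweighted graph that minimizes the sum of all pairwise distances. The problem is polynomial-time solvable for every fixed treewidth, but it was unknown whether it is fixed-parameter tractable for treewidth, or even for the feedback edge number. We show that MRCT is W[1]-hard with respect to the feedback edge number on planar graphs, where it is also NP-complete, and that it is W[1]-hard with respect to treedepth. We further show that MRCT has no efficient polynomial-time approximation scheme unless FPT = W[1]. Finally, we prove that finding a spanning tree of minimum average stretch is W[1]-hard with respect to pathwidth.

**Key words:** W-hardness; Wiener index; network design; low-stretch spanning trees; approximation schemes; Sidon sets.

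## 1 Introduction

The subject of this paper is a classical network design problem due to Hu [13].

> **Minimum Routing Cost Spanning Tree (MRCT)**
> *Input:* A connected, unweighted graph $G$ and an integer $b$.
> *Question:* Does $G$ have a spanning tree $T$ with $W(T)\le b$?

Here $W(T)=\sum_{\{u,v\}\subseteq V(T)}\operatorname{dist}_T(u,v)$ is the *routing cost*, or Wiener index, of $T$. The problem models the choice of a tree-shaped network in which all pairs of sites communicate equally often. It also arises in multiple sequence alignment [17].

If only adjacent sites communicate, the objective becomes the total stretch $\sum_{uv\in E(G)}\operatorname{dist}_T(u,v)$. We call the resulting problem Minimum Average Stretch Spanning Tree (MAST). It is the exact version of the low-stretch spanning tree problem [1], and is equivalent to finding a shortest fundamental cycle basis [7].

For both problems, the known algorithms on graphs of treewidth $w$ have running times whose exponent grows with $w$. We ask whether this growth can be avoided.

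**Related Work.** Johnson, Lenstra, and Rinnooy Kan [14] proved that MRCT is NP-complete. Wu et al. [17] gave a polynomial-time approximation scheme whose exponent depends on the accuracy. Exact polynomial-time algorithms exist for series-parallel graphs [9] and distance-hereditary graphs [6], among others.

The closest work is by Breitkopf, Froese, Herrmann, Nichterlein, and Richer [4]. They solve MRCT in $2^{O(2^w)}n^{O(w)}$ time, and prove fixed-parameter tractability for vertex integrity, maximum leaf number, and modular width. For treewidth and feedback edge number they obtain only membership in XP. Borradaile et al. [3] place MAST in XP with respect to treewidth. Lampis et al. [15] prove parameterized hardness for the related objective of minimizing the maximum congestion of a spanning tree.

**Our Contributions.** We prove the following results, all for simple, unweighted graphs.

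- On planar graphs, MRCT is NP-complete and W[1]-hard with respect to the feedback edge number (Section 3). To our knowledge, NP-hardness on planar graphs is also new.
- MRCT is W[1]-hard with respect to treedepth and feedback vertex number combined (Section 4). Moreover, an exponent $o(w)$ for MRCT would give an exponent $o(k)$ for finding a multicolored $k$-clique.
- MRCT has no efficient polynomial-time approximation scheme unless FPT = W[1] (Section 5).
- MAST is W[1]-hard with respect to pathwidth and feedback vertex number combined (Section 6).

In particular, neither problem is fixed-parameter tractable for treewidth unless FPT = W[1]. Bounded maximum leaf number implies bounded feedback edge number, and bounded vertex integrity implies bounded treedepth. Hence the first two results also limit how far the algorithms of [4] can be extended.

Three of our reductions represent a vertex by an amount of traffic taken from a Sidon set, so that a sum of two amounts identifies an edge. This encoding is used by Fluschnik et al. [12] for Minimum Shared Edges. Our problems have no capacities with which to test such sums. We instead arrange that the objective is a constant plus a sum of squared errors. Quadratic objectives also underlie recent W[1]-hardness results in geometric optimization [2, 5]. The main work here is to realize the required quadratic form by spanning trees.

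## 2 Preliminaries

We write $[a,b]$ for the set of integers from $a$ to $b$.

**Graphs and Parameters.** The *feedback edge number* and the *feedback vertex number* are the least numbers of edges and of vertices, respectively, whose deletion leaves a forest. Treewidth is at most pathwidth, and pathwidth is less than treedepth. Treewidth also exceeds each feedback number by at most one. Deleting a vertex lowers pathwidth and treedepth by at most one, and both parameters are maxima over the connected components.

**Parameterized Complexity.** An *efficient polynomial-time approximation scheme* (EPTAS) computes a $(1+\varepsilon)$-approximation in $f(1/\varepsilon)\,n^{O(1)}$ time for a computable function $f$. All our reductions start from the following problem, which is NP-hard, and W[1]-hard with respect to $k$ [11].

> **Multicolored Clique (MCC)**
> *Input:* A graph whose vertex set $[1,n]$ is partitioned into $V_1,\dots,V_k$.
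> *Question:* Is there a clique with one vertex from each $V_i$?

We assume that $2\le k\le n$ and that, for all $i<j$, the set $E_{ij}$ of edges between $V_i$ and $V_j$ is nonempty. All our reductions run in time polynomial in $n$.

**Masses.** It is convenient to give each vertex $v$ a nonnegative integer *mass* $\mu(v)$. Let $N$ be the total mass. For a spanning tree $T$, define

$$\operatorname{cost}(T)=\sum_{\{u,v\}}\mu(u)\mu(v)\operatorname{dist}_T(u,v)=\sum_{e\in E(T)}s_e(N-s_e),$$

where $s_e$ is the mass of one component of $T-e$. If $T$ is rooted, we take the component below $e$. Masses can be simulated by leaves.

**Lemma 1.** *Let $G$ have $n_0$ vertices and total mass $N$. Put $\omega=Nn_0^2+n_0^3$ and $Z=\omega N(\omega N+n_0-1)$. Obtain $G'$ by attaching $\omega\mu(v)$ leaves to each vertex $v$. If $T'$ is the spanning tree of $G'$ that extends a spanning tree $T$ of $G$, then*

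$$Z+\omega^2\operatorname{cost}(T)\le W(T')<Z+\omega^2(\operatorname{cost}(T)+1).$$

*Proof.* The new edges contribute $Z$ to $W(T')$. An edge of $T$ with $a$ vertices and mass $s$ on one side contributes

$$(\omega s+a)\bigl(\omega(N-s)+n_0-a\bigr).$$

This exceeds $\omega^2s(N-s)$ by a number between $0$ and $\omega Nn_0+n_0^2$. There are fewer than $n_0$ such edges, so the total excess is less than $\omega^2$. ∎

Attaching leaves preserves planarity and both feedback numbers, and raises treedepth by at most one. We may therefore work with polynomially bounded masses.

**Triple Systems.** A *triple system* consists of a set $X$ of variables, a nonempty list $L_x\subseteq[-M,M]$ for each $x\in X$, and a family of three-element subsets of $X$, called *triples*. The number $M$ is given in unary. Every variable $x$ lies in $d_x\ge1$ triples. A *solution* chooses values $z_x\in L_x$ so that every triple sums to zero.

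Expanding the squares shows that, for all values $z_x$,

$$\sum_{\tau}\sum_{\{x,y\}\subseteq\tau}(z_x-z_y)^2-3\sum_x d_xz_x^2=-\sum_\tau\Bigl(\sum_{x\in\tau}z_x\Bigr)^2, \tag{1}$$

where $\tau$ ranges over the triples.

Given an MCC instance, assign to vertex $v\in[1,n]$ the ID $g(v)=2(3nv^2+v)+1$. This is a variant of the Erdős–Turán construction of Sidon sets [10]. Let $\mathcal S$ be the triple system with $M=2g(n)$ and

- a variable $x_i$ with list $\{g(v):v\in V_i\}$ for each $i$,
- a variable $y_{ij}$ with list $\{-g(u)-g(v):uv\in E_{ij}\}$ for each $i<j$, and
- the triple $\{x_i,x_j,y_{ij}\}$ for each $i<j$.

**Lemma 2.** *The system $\mathcal S$ has a solution if and only if the MCC instance is a yes-instance.*

*Proof.* Since $u+v<3n$, the number $g(u)+g(v)$ determines $u+v$ and $u^2+v^2$, and hence $\{u,v\}$. Thus values $g(u)$ for $x_i$ and $g(v)$ for $x_j$ can be completed to a zero sum exactly when $uv\in E_{ij}$. ∎

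**Load Systems.** A *load system* consists of a rooted tree $R$ and $m$ *links*. Link $j$ goes from a vertex $u_j$ of $R$ to another vertex $v_j$. It has a finite nonempty list $L_j$ of integers and a positive integer *penalty* $q_j$. For $z\in\mathbb Z^m$, the *load* of an edge $e$ of $R$ and the *gain* of $z$ are

$$\lambda_e(z)=\sum_{j:\ u_j\text{ below }e}z_j-\sum_{j:\ v_j\text{ below }e}z_j,
\qquad
\Phi(z)=\sum_{e\in E(R)}\lambda_e(z)^2-\sum_jq_jz_j^2 .$$

The system is *solvable* if $\Phi(z)\ge0$ for some $z\in L_1\times\dots\times L_m$. It is *planar* if $R$ together with the edges $u_jv_j$ is a planar multigraph.

## 3 NP-Completeness and W[1]-Hardness on Planar Graphs

This section is devoted to our main result.

**Theorem 3.** *On planar graphs, MRCT is NP-complete and W[1]-hard with respect to the feedback edge number.*

The proof has three steps. We first make the triple system planar. Next we turn it into a planar load system. The difficulty in this step is that the tree $R$ must reach all gadgets without introducing further terms into the gain. Finally, we replace each link by a single path, so that the position at which a spanning tree breaks this path is the value of the link.

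The *incidence graph* of a triple system joins each variable to the triples containing it. We remove its crossings with the standard crossover based on addition (see [8]).

**Lemma 4.** *From $\mathcal S$ one can compute in polynomial time an equivalent triple system that has $O(k^4)$ triples and a planar incidence graph, and in which every list has minimum $-M'$ and maximum $M'$, where $M'=5M$.*

*Proof.* Draw the incidence graph of $\mathcal S$ with straight lines so that no three edges cross at one point. There are $O(k^4)$ crossings, and they divide the edges into segments. For an edge from a variable $x$ to a triple $\tau$, represent the first segment by $x$ and each further segment by a new variable. In $\tau$, replace $x$ by the variable of the last segment.

At a crossing, let $a,b,a',b'$ be the variables of the four segments in cyclic order. Add a variable $c$ and the triples

$$\{a,b,c\},\qquad\{b,a',c\},\qquad\{a',b',c\}.$$

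They all sum to zero exactly when $z_a=z_{a'}$, $z_b=z_{b'}$, and $z_c=-z_a-z_b$. Placing $c$ at the crossing and the triples in three of the four angles gives a plane drawing.

Give each new variable the list $[-2M,2M]\setminus\{0\}$. Every list entry of $\mathcal S$ is either positive and odd, or negative and even. Hence no two entries sum to zero, and the new system is equivalent to $\mathcal S$.

Finally, add $-M'$ and $M'$ to every list. A zero-sum triple cannot use exactly one of these extreme values, because $M'>4M$. If it uses two with the same sign, its sum is nonzero. If it uses two with opposite signs, its third value must be $0$, which is in no list. So no new solutions arise. ∎

For the rest of this section, we write $M$ for $M'$.

**Lemma 5.** *From the system of Lemma 4 one can compute in polynomial time a planar load system with $O(k^4)$ links that is solvable if and only if the triple system has a solution. All its lists have minimum $-M$ and maximum $M$.*

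*Proof. Construction.* In the plane incidence graph, replace each triple by a triangle on its three variables. This yields a plane multigraph $\Gamma$ in which $x$ has degree $2d_x$. Every edge lies on a cycle and therefore borders two different faces.

Choose a rooted spanning tree of the dual of $\Gamma$. For each edge $e$ of $\Gamma$, call one of its faces *near* and the other *far*. If $e$ is dual to an edge of the chosen tree, let the parent face be the near one. Denote the near face by $f(e)$.

Thicken each vertex $x$ to a disk $D_x$ and each edge to a narrow strip. A strip has four *corners*, two on its near side and two on its far side. The boundary of $D_x$ contains $4d_x$ corners. Label them alternately $+$ and $-$, such that in clockwise order each strip end has its $+$ corner first. Then each long side of a strip joins corners of opposite signs.

The tree $R$ contains all corners, a vertex $r_f$ in each face $f$, and a vertex $p_e$ in the middle of the far side of each strip $e$. For a length $\ell$ specified below, connect them as follows.

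1. Join $p_e$ to $r_{f(e)}$ by an edge.
2. Join the two far corners of $e$ to $p_e$ by paths of length $\ell$.
3. Join the two near corners of $e$ to $r_{f(e)}$ by paths of length $\ell$.
4. If $e$ is dual to a tree edge and $f'$ is its far face, join $r_{f'}$ to $p_e$ by an edge.

This is a tree, and the corners are leaves of it. Root it at the vertex of the root face.

For any two consecutive corners on $D_x$, add a link from the $+$ corner to the $-$ corner, with list $L_x$ and penalty $4\ell+3$. There are $m=4\sum_xd_x=4|E(\Gamma)|=O(k^4)$ links. Set $\ell=m^3M^2+1$.

The system is planar. Draw the links inside the disks, the paths in (2) along the far sides, and the edge in (1) across its strip. In each face $f$, it then remains to join $r_f$ to distinct boundary points, which can be done without crossings.

*Correctness.* Every corner is an end of two links $j,j'$, and each edge of its path has load $\pm(z_j+z_{j'})$. Every link ends in two corners. Therefore the corner paths, together with the part $4\ell$ of the penalties, contribute

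$$\ell\sum_{\text{corners}}\bigl((z_j+z_{j'})^2-2z_j^2-2z_{j'}^2\bigr)=-\ell\sum_{\text{corners}}(z_j-z_{j'})^2$$

to the gain. At most $m$ edges arise from (1) and (4), and each has load at most $mM$ in absolute value. Thus $\Phi(z)\le-\ell+m^3M^2<0$, unless all links in each disk $D_x$ have a common value $z_x$.

Assume that they do. A corner on $D_x$ then contributes $\pm2z_x$, according to its sign, to the load of every edge above it. The four contributions of a strip sum to zero. Below any vertex $r_f$ lie either all four corners of a strip or none of them. Hence every edge in (4) has load zero, and for $e=xy$ the edge in (1) has load $\pm2(z_x-z_y)$. By identity (1),

$$\Phi(z)=4\sum_{xy\in E(\Gamma)}(z_x-z_y)^2-12\sum_xd_xz_x^2=-4\sum_\tau\Bigl(\sum_{x\in\tau}z_x\Bigr)^2.$$

This is nonnegative exactly when the values $z_x$ form a solution. ∎

The last step realizes a load system with only one independent cycle per link.

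**Lemma 6.** *Consider a load system with $m\ge 1$ links and numbers in unary, all of whose lists have minimum $-M$ and maximum $M\ge1$. One can compute in polynomial time a graph $G$ with polynomially bounded masses and an integer $C$ such that*

1. *$G$ is a subdivision of $R$ together with the edges $u_jv_j$, and*
2. *$G$ has a spanning tree of cost at most $C$ if and only if the system is solvable.*

*Proof. Construction.* Let $\rho=|V(R)|$ and put

$$A=9Mm\rho,\qquad N=\rho A+2Mm,\qquad\sigma=2(N-2M),\qquad t=2\rho N^2+2\max_jq_j .$$

For $e\in E(R)$, let $c_e$ be $A$ times the number of vertices of $R$ below $e$, plus $M$ times the number of link ends below $e$. Define integers $\beta_j$ by the identity of linear forms

$$\sum_{e\in E(R)}(N-2c_e)\lambda_e(z)=\sum_j\beta_jz_j.$$

Since $0\le c_e\le N$, we have $|\beta_j|\le\rho N$. Consequently the integers

$$p_j^-=\tfrac\sigma2(t-q_j)-\beta_j\qquad\text{and}\qquad p_j^+=\tfrac\sigma2(t-q_j)+\beta_j$$

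are positive.

Give each vertex of $R$ mass $A$, and replace each edge of $R$ by a path of length $\sigma$. Replace link $j$ by a path $P_j$ from $u_j$ to $v_j$ whose edges are labeled by elements of $L_j$. Starting at $u_j$, it consists of

- $p_j^-$ edges labeled $-M$;
- for each pair $a<a'$ of consecutive elements of $L_j$, in increasing order, first $t(a'-a)$ edges labeled $a$ and then $t(a'-a)$ edges labeled $a'$, where the vertex between these two groups has mass $a'-a$;
- $p_j^+$ edges labeled $M$.

All other vertices have mass zero. The interior of $P_j$ has mass $2M$, so the total mass is $N$. The length of $P_j$ is $\sigma(t-q_j)+4Mt=2Nt-\sigma q_j$, which lies between $Nt$ and $2Nt$.

*Correctness.* Call a spanning tree *proper* if it contains the whole subdivision of $R$. We first show that every optimal tree is proper.

Suppose that $T$ misses an edge of the path replacing $uv\in E(R)$. Then the $u$-$v$ path of $T$ contains some $P_j$ entirely, so $\operatorname{cost}(T)\ge A^2Nt$.

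In a proper tree, the subdivision of $R$ contributes at most $\rho\sigma N^2\le Nt$. Each edge of a path $P_j$ contributes at most $2MN$. As $N\le2\rho A$, a proper tree costs at most

$$Nt+m\cdot2Nt\cdot2MN\le Nt\,(1+8Mm\rho A)<A^2Nt.$$

So optimal trees are proper.

A proper tree $T$ arises by deleting exactly one edge from each $P_j$. Let $z_j$ be the label of that edge. Every $z\in L_1\times\dots\times L_m$ can be obtained in this way. In the following, "const" denotes terms that do not depend on $z$.

The two pieces of the interior of $P_j$ attach mass $M+z_j$ to $u_j$ and mass $M-z_j$ to $v_j$. Hence the subdivision of $R$ contributes

$$\sigma\sum_e(c_e+\lambda_e)(N-c_e-\lambda_e)=\text{const}+\sigma\sum_j\beta_jz_j-\sigma\sum_e\lambda_e^2. \tag{2}$$

An edge of $P_j$ with label $a$ cuts off mass $|z_j-a|$, so it contributes $N|z_j-a|-(z_j-a)^2$. This expression vanishes for the deleted edge, and we may therefore sum it over all edges of $P_j$.

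Since $z_j\in L_j$, it does not lie strictly between consecutive list elements $a<a'$. Telescoping over these pairs gives

$$\sum(a'-a)\bigl(|z_j-a|+|z_j-a'|\bigr)=(z_j+M)^2+(M-z_j)^2=2z_j^2+\text{const}.$$

Moreover, $\sum(a'-a)=2M$ and $\sum(a'^2-a^2)=0$, so

$$\sum(a'-a)\bigl((z_j-a)^2+(z_j-a')^2\bigr)=4Mz_j^2+\text{const}.$$

The middle part of $P_j$ thus contributes $t(2N-4M)z_j^2=\sigma tz_j^2$, up to a constant. The two end parts contribute

$$\text{const}+(p_j^--p_j^+)(N-2M)z_j-(p_j^-+p_j^+)z_j^2=\text{const}-\sigma\beta_jz_j-\sigma(t-q_j)z_j^2.$$

When we add these contributions to (2), the linear terms cancel and we obtain

$$\operatorname{cost}(T)=C-\sigma\Phi(z)$$

for an integer $C$. It can be computed by evaluating any one proper tree. Both assertions follow. ∎

*Proof of Theorem 3.* Membership in NP is clear. Apply Lemmas 2, 4, 5, 6, and 1 in this order. The result is a polynomial-time reduction from MCC to MRCT. The graph produced is planar, and its feedback edge number is $m=O(k^4)$. ∎

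## 4 W[1]-Hardness with Respect to Treedepth

The graphs of Section 3 contain long paths. We now show that hardness does not depend on them.

**Theorem 7.** *MRCT is W[1]-hard with respect to treedepth and feedback vertex number combined. Moreover, if MRCT can be solved in $f(d)\,|V(G)|^{o(d)}$ time on graphs $G$ of treedepth at most $d$, then MCC can be solved in $f'(k)\,n^{o(k)}$ time for some function $f'$.*

We first encode $\mathcal S$ by a load system whose tree is a star. Then we replace each link by many short parallel paths. From here on, $M$ again denotes the bound of $\mathcal S$.

**A Load System on a Star.** Let $R$ be a star rooted at its center $r$. Its leaves, called *hubs*, are a vertex $h_x$ for each variable of $\mathcal S$ and three vertices $h_{\tau,1},h_{\tau,2},h_{\tau,3}$ for each triple $\tau$. Order each triple, and read indices modulo three. If $x$ is the $i$th variable of $\tau$, add

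- a link from $h_{\tau,i}$ to $h_x$ with list $L_x$ and penalty $4+d_x$, whose value we denote by $\xi_{\tau,i}$;
- a link from $h_{\tau,i}$ to $h_{\tau,i+1}$ with list $[-2M,2M]$ and penalty $4$, whose value we denote by $\eta_{\tau,i}$.

**Lemma 8.** *In this load system, $\Phi(z)\le0$ for every integer vector $z$. The system is solvable if and only if $\mathcal S$ has a solution.*

*Proof.* Let $\xi^{(1)},\dots,\xi^{(d_x)}$ be the values of the links ending in $h_x$. The edge $rh_x$ and the part $d_x$ of their penalties contribute

$$\Bigl(\sum_a\xi^{(a)}\Bigr)^2-d_x\sum_a(\xi^{(a)})^2=-\sum_{a<b}(\xi^{(a)}-\xi^{(b)})^2.$$

The remaining terms split according to the triples. Omitting the index $\tau$, the terms of one triple are

$$\sum_i(\xi_i+\eta_i-\eta_{i-1})^2-4\sum_i(\xi_i^2+\eta_i^2)
=-\sum_i(\eta_i-\xi_i+\xi_{i+1})^2-\Bigl(\sum_i\eta_i\Bigr)^2-\Bigl(\sum_i\xi_i\Bigr)^2.$$

To check this identity, note that the mixed terms on both sides are $2\sum_i\eta_i(\xi_i-\xi_{i+1})$, and apply (1) to the single triples $\xi$ and $\eta$.

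Thus $\Phi\le0$. If $\Phi=0$, then all links ending in $h_x$ have a common value, and these values sum to zero on each triple. Conversely, a solution of $\mathcal S$ gives gain zero when we set $\eta_i=\xi_i-\xi_{i+1}$. ∎

*Proof of Theorem 7. Construction.* Start with the star $R$. For each link $j$ and each pair $a<a'$ of consecutive elements of $L_j$, add a path $u_j,\alpha,\gamma,\beta,v_j$ with three new vertices of masses

$$\mu(\alpha)=1+q_j(4M-a-a'),\qquad\mu(\gamma)=2(a'-a),\qquad\mu(\beta)=1+4q_jM.$$

All three masses are positive.

In a breadth-first search (BFS) tree from $r$, the only freedom is that each vertex $\gamma$ chooses $\alpha$ or $\beta$ as its parent. Call the pair $(a,a')$ *selected* if $\gamma$ chooses $\alpha$. Define

$$z_j=\min L_j+\sum_{(a,a')\text{ selected for }j}(a'-a).$$

The vertices $\gamma$ of link $j$ put mass $2(z_j-\min L_j)$ below $u_j$ and mass $2(\max L_j-z_j)$ below $v_j$. Hence the subtree of a hub $h$ has mass $c_h+2\lambda_{rh}(z)$, where $c_h$ does not depend on the BFS tree. Choose positive, polynomially bounded masses for the hubs so that all $c_h$ equal one number $c$.

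Finally, let $n_0$ be the number of vertices and $N_0$ the mass assigned so far. Give $r$ the mass $n_0N_0^2+1$.

*Correctness.* Every spanning tree $T$, rooted at $r$, satisfies

$$\operatorname{cost}(T)=N\sum_v\mu(v)\operatorname{dist}_T(r,v)-\sum_es_e^2,\qquad 0\le\sum_es_e^2<N.$$

All masses are positive integers. So the optimal trees are exactly the BFS trees that maximize $\sum_es_e^2$.

Both ends of every link are hubs, which implies $\sum_h\lambda_{rh}=0$. The edges of $R$ therefore contribute

$$\sum_h(c+2\lambda_{rh})^2=\text{const}+4\sum_h\lambda_{rh}^2$$

to $\sum_es_e^2$. The contribution of the edge above a vertex $\gamma$ is constant. Selecting $(a,a')$ changes the contribution of the edges above $\alpha$ and $\beta$ by

$$2\mu(\gamma)\bigl(\mu(\alpha)-\mu(\beta)\bigr)=-4q_j(a'^2-a^2).$$

Let $J$ be the union of the real intervals from $a$ to $a'$ over the pairs selected for link $j$. It lies to the right of $\min L_j$ and has measure $z_j-\min L_j$. Since $s\mapsto2s$ is strictly increasing,

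$$\sum_{\text{selected}}(a'^2-a^2)=\int_J2s\,ds\ \ge\ \int_{\min L_j}^{z_j}2s\,ds=z_j^2-(\min L_j)^2.$$

Equality holds exactly when the selected pairs form an initial segment. In that case $z_j\in L_j$, and every element of $L_j$ arises from such a selection.

Altogether, $\sum_es_e^2\le C'+4\Phi(z)$ for a polynomial-time computable constant $C'$, with equality exactly when all selections are initial segments. By Lemma 8, some BFS tree has $\sum_es_e^2\ge C'$ if and only if $\mathcal S$ has a solution. Lemmas 1 and 2 complete the reduction.

*Bounds on the Parameters.* Deleting all $O(k^2)$ hubs leaves a forest. For the treedepth, delete $r$ and $h_{x_1},\dots,h_{x_k}$. Each remaining component has at most four hubs, namely those of one triple and of its variable $y_{ij}$. After deleting these, each component is a path on at most three vertices with attached leaves, and so has treedepth at most three. The treedepth of the whole graph is thus at most $k+8$. Its size is polynomial in $n$, which proves both assertions. ∎

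## 5 No Efficient Approximation Scheme

We next show that the exponent in the approximation scheme of Wu et al. [17] must depend on the accuracy.

**Theorem 9.** *MRCT has no EPTAS unless FPT = W[1].*

As in the NP-hardness proof of [14], we use a graph consisting of a root, sets, and elements. We need a relative gap that depends only on $k$. To obtain it, we cover blocks of elements by codewords and their complements, a device familiar from the inapproximability of Set Cover [16].

**Lemma 10.** *Let $K=k+\binom k2$, let $L$ be the least power of two with $L\ge8n$, and let $S=kL$. From an MCC instance one can compute in polynomial time a family of at least $K$ sets of size $S$ whose union $U$ has size $KS$, with the following properties.*

1. *For a yes-instance, some $K$ of the sets partition $U$.*
2. *For a no-instance, any $K$ of the sets leave at least $L/4$ elements uncovered.*

*Proof.* Write $L=2^d$. Identify the vertices with distinct nonzero vectors of $\mathbb F_2^d$, and put $A_v=\{y:\langle v,y\rangle=1\}$. Then $|A_v|=L/2$, and $|A_w\setminus A_v|=L/4$ for $v\ne w$.

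The universe consists of a copy $B_{ij}$ of $\mathbb F_2^d$ for each ordered pair $i\ne j$, and of $K$ *private blocks*. These are a block $Q_i$ of size $(k+1)L/2$ for each $i$ and a block $Q_{ij}$ of size $(k-1)L$ for each $i<j$.

The set of a vertex $v\in V_i$ consists of $Q_i$ and the copy of $A_v$ in each $B_{ij}$. The set of an edge $vw\in E_{ij}$, with $v\in V_i$, consists of $Q_{ij}$, the complement of $A_v$ in $B_{ij}$, and the complement of $A_w$ in $B_{ji}$. All sets have size $S$. Together they cover the universe, which has size $KS$.

The vertices and edges of a multicolored clique give a partition. Now consider $K$ sets in a no-instance. If they miss a private block, then at least $L$ elements are uncovered. Otherwise they correspond to one vertex from each $V_i$ and one edge from each $E_{ij}$. Some chosen edge, between $V_i$ and $V_j$ say, has an endpoint $w\in V_i$ that differs from the chosen vertex $v\in V_i$. Then the copy of $A_w\setminus A_v$ in $B_{ij}$ is uncovered. ∎

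*Proof of Theorem 9. Construction.* Put $u=|U|=KS$. Take a root $r$ of mass $2u$, a vertex of mass $0$ for each set, and a vertex of mass $1$ for each element. Join each set to $r$ and to its elements. The total mass is $N=3u$.

*Correctness.* For a yes-instance, attach all sets to $r$ and attach the elements according to a partition. This tree has cost

$$b=KS(N-S)+u(N-1)=2Nu-u-uS.$$

Now let $T$ be any spanning tree in a no-instance, rooted at $r$. For each set $F$, let $n_F$ be the number of its children at depth two. Let $D$ be the number of elements at greater depth. As the graph is bipartite, these have depth at least four.

The values $s_e$ sum to $u$ on the first level of edges, and also on the second level. Using $s^2-a^2\le2u(s-a)$ for $0\le a\le s\le u$, we see that their squares sum to at most $\sum_Fn_F^2+2uD$ on the first level and to at most $u+2uD$ on the second. On deeper edges the values $s_e$ sum to at least $2D$, and $N-s_e\ge2u$. Hence

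$$\operatorname{cost}(T)\ge2Nu-\sum_Fn_F^2-u-4uD+4uD=2Nu-u-\sum_Fn_F^2.$$

Let the $K$ largest values $n_F$ sum to $u-y$. By Lemma 10, $y\ge L/4$. Each of these values is at most $S$. The other values sum to at most $y$, and each of them is at most $(u-y)/K=S-y/K$. Therefore

$$\sum_Fn_F^2\le S(u-y)+y(S-y/K)=uS-y^2/K,$$

and $\operatorname{cost}(T)\ge b+L^2/(16K)$.

Apply Lemma 1, noting that $Z\le2\omega^2N^2$. For a yes-instance, the optimal routing cost is less than

$$\Theta=Z+\omega^2(b+1)\le24\,\omega^2u^2.$$

Since $L^2\ge32K$, for a no-instance it is at least

$$\Theta+\frac{\omega^2L^2}{32K}\ \ge\ \Theta\Bigl(1+\frac1{768K^3k^2}\Bigr).$$

An EPTAS run with $\varepsilon=1/(800K^3k^2)$ would distinguish the two cases and solve MCC in fixed-parameter time. ∎

## 6 W[1]-Hardness of Average Stretch with Respect to Pathwidth

We turn to the variant in which only adjacent vertices communicate.

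**Theorem 11.** *MAST is W[1]-hard with respect to pathwidth and feedback vertex number combined.*

Here the value of a variable is represented by a distance. We first allow arbitrary communication requests. For a graph $G_0$ and a multiset $\mathcal D$ of pairs of distinct vertices, called *demands*, put $\operatorname{com}(T)=\sum_{\{u,v\}\in\mathcal D}\operatorname{dist}_T(u,v)$.

**Lemma 12.** *Let $G_0$ be connected with at least three vertices, and let $b\ge0$ be an integer. Put $\omega=|V(G_0)|\,|E(G_0)|$ and $\Lambda=\omega(b+1)$. Obtain $G$ by joining the two vertices of each demand by $\omega$ new paths of length $\Lambda$. Then $G_0$ has a spanning tree $T_0$ with $\operatorname{com}(T_0)\le b$ if and only if $G$ has a spanning tree of total stretch less than $2(\Lambda-1)\omega|\mathcal D|+\Lambda$.*

*Proof.* A spanning tree $T$ of $G$ misses at most one edge of each new path. If it misses an edge of a new $u$-$v$ path, then the edges of this path have total stretch $2(\Lambda-1)+\operatorname{dist}_T(u,v)$.

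If $T$ contains a new path entirely, then the $\omega$ paths of that demand contribute

$$\Lambda+(\omega-1)(3\Lambda-2)\ge2(\Lambda-1)\omega+\Lambda.$$

Every demand contributes at least $2(\Lambda-1)\omega$, so $T$ violates the bound.

Otherwise $T$ restricts to a spanning tree $T_0$ of $G_0$, and every spanning tree of $G_0$ arises in this way. The total stretch is then $2(\Lambda-1)\omega|\mathcal D|+\omega\operatorname{com}(T_0)$ plus the stretch of the edges of $G_0$. The latter is less than $\omega$, and the claim follows. ∎

*Proof of Theorem 11. Construction.* We build $G_0$ from $\mathcal S$, using integers $A$ and $B$ fixed below. Start with a vertex $r$.

For each variable $x$, add a path $P_x=(p_{x,-M},\dots,p_{x,M})$ with $p_{x,-M}=r$. Add a vertex $h_x$ and, for each $a\in L_x$, join it to $p_{x,a}$ by a path of length $2M$, called a *spoke*.

For each pair $\{x,y\}$ contained in a triple, fix an order of $x$ and $y$. For each $c\in[-2M,2M]$, add a vertex called a *tester*. Join it to $h_x$ by a path of length $B+c$ and to $h_y$ by a path of length $B$. These two paths are its *arms*. Let $\nu$ be the number of testers.

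The demands are

1. $A$ copies of $\{r,p_{x,M}\}$ for each variable $x$;
2. two copies of $\{t,r\}$ for each tester $t$;
3. $2d_x(4M+1)$ copies of $\{h_x,p_{x,M}\}$ for each variable $x$;
4. $3d_x$ copies of $\{h_x,p_{x,a}\}$ for each variable $x$ and each $a\in[-M,M]$.

*Correctness.* Call a spanning tree *proper* if, for every $x$, it contains $P_x$ and an entire spoke of $h_x$. This spoke is then unique. Let it end in $p_{x,z_x}$, so that $h_x$ has distance $3M+z_x$ from $r$. A proper tree contains exactly one entire arm of each tester, and these arms can be chosen independently.

With the better arm, the tester for $x,y,c$ has distance $B+3M+\min(z_x+c,z_y)$ from $r$. Put $\delta=z_y-z_x\in[-2M,2M]$. Then $\sum_c\min(c,\delta)=-(2M-\delta)(2M-\delta+1)/2$, which gives

$$2\sum_{c=-2M}^{2M}\min(z_x+c,z_y)=(4M+1)(z_x+z_y)-(z_x-z_y)^2-2M(2M+1).$$

Each variable $x$ lies in $2d_x$ pairs, and $h_x$ has distance $3M-z_x$ from $p_{x,M}$. Hence the demands of type 3 cancel the linear terms. Since $\sum_{a=-M}^M|z_x-a|=z_x^2+M(M+1)$, the demands of type 4 contribute $3d_xz_x^2$ plus a constant. By (1), the best proper tree with values $z_x$ has

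$$\operatorname{com}(T)=b+\sum_\tau\Bigl(\sum_{x\in\tau}z_x\Bigr)^2,\qquad\text{where } b=2M|X|A+2\nu B+C_0.$$

Here $C_0$ is a polynomially bounded integer, computable in polynomial time, that does not depend on $A$, $B$, or $z$. Set $B=|C_0|+2M+1$ and $A=2\nu B+|C_0|+1$.

It remains to show that every tree $T$ with $\operatorname{com}(T)\le b$ is proper. The path $P_x$ is the unique shortest path between its ends, because any other such path contains two spokes. If $T$ does not contain some $P_x$, then the demands of type 1 alone cost at least $2M|X|A+A>b$.

Every path from a tester to $r$ contains an arm and a spoke, and so has length at least $B$. Thus the demands of types 1 and 2 always cost at least $b-C_0$. If $T$ contains no entire spoke of $h_x$, then its path from $h_x$ to $p_{x,M}$ begins with two arms. These have total length at least $2B-2M>C_0$, so again $\operatorname{com}(T)>b$.

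Hence a tree with $\operatorname{com}(T)\le b$ exists exactly when $\mathcal S$ has a solution. Lemmas 2 and 12 complete the reduction.

*Bounds on the Parameters.* In the graph $G$ of Lemma 12, delete $r$ and all $O(k^2)$ vertices $h_x$. Every spoke, arm, and demand path loses an endpoint. Each remaining component is therefore a path, possibly a single vertex, with pendant paths attached. Such a tree has pathwidth at most two. In particular, the feedback vertex number is $O(k^2)$.

If we delete only $r$ and $h_{x_1},\dots,h_{x_k}$, then each component contains at most one vertex $h_{y_{ij}}$ and so has pathwidth at most three. Thus $G$ has pathwidth at most $k+4$. ∎

## 7 Conclusion

Unless FPT = W[1], the dynamic programs for MRCT and MAST on graphs of bounded treewidth cannot be replaced by fixed-parameter algorithms. For MRCT this holds even on planar graphs with few independent cycles, and on graphs of small treedepth.

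Several questions remain. Our planar reduction has parameter $O(k^4)$ and does not determine the best exponent for the feedback edge number. The graphs in Section 5 are not planar, so an EPTAS for MRCT on planar graphs remains possible. Finally, our results do not classify MRCT with respect to the cluster vertex deletion number, another case left open in [4].
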